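# Separation of variables characterizes discrete confocal quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the discrete confocal quadrics of Bobenko, Schief, Suris and Techter tile $\mathbb R^N$ by convex polytopes, and that the standard finite-volume Laplacian of this tiling separates exactly, in every dimension and for arbitrary step sizes. We also prove a converse: among regular orthogonal meshes with the same combinatorics and symmetry, only the confocal ones allow even the radial variable to separate. Applications include exact discrete versions of the theorems of Newton, Ivory and MacLaurin, and discrete Lamé polynomials.

## 1. Introduction

Confocal coordinates owe their role in analysis to the separation of the Laplace operator. This property essentially characterizes them. By the work of Stäckel, Robertson and Eisenhart [6], the orthogonal coordinates in $\mathbb R^3$ that separate the Helmholtz equation are the confocal ones and their degenerations. The same structure underlies the gravitational theorems of Newton and Ivory [17].

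Bobenko, Schief, Suris and Techter discretized confocal coordinates in [1], using gamma functions. In [2] they treated arbitrary parametrizations and classified the orthogonal nets whose coordinate functions factorize. Later work discretized circular cross sections [3] and developed the underlying notion of orthogonality [4].

The introductions of [1] and [2] name separation of variables, Lamé functions and gravitational properties among the main features of the smooth theory. Which classical features survive discretization is a question recorded in [5]. To my knowledge, none of these three has been obtained.

This paper obtains all three and proves a discrete counterpart of Eisenhart's theorem. The Laplacian is not designed for the purpose. It is the usual operator of an orthogonal mesh, with weights equal to facet area divided by dual edge length [7]. General convergence theorems for it are known [7, 8], whereas the identities below hold exactly at finite mesh size.

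## 2. Setting and results

Fix $N\ge2$ and integers $M_1,\dots,M_{N-1}\ge2$. Put
$$\Theta=\prod_{i<N}\{1,\dots,M_i\},\qquad \mathcal I=\Theta\times\{1,2,\dots\}.$$
We write $n=(n_1,\dots,n_N)=(\theta,r)$ and call $r$ the *layer* of $n$. *Wall $k$* is the hyperplane $y_k=0$. Products and quotients of vectors are taken componentwise, and $t+a=(t+a_k)_k$ for a scalar $t$.

### Meshes and their Laplacian

A *shell mesh* is a locally finite tiling of the closed positive orthant by convex $N$-polytopes $C(n)$, $n\in\mathcal I$, together with points $x(n)$ in the open orthant. We do not require $x(n)\in C(n)$. Reflection in the walls gives a tiling of $\mathbb R^N$, with cells indexed by $(\varepsilon,n)\in\{\pm1\}^N\times\mathcal I$. We impose two conditions.

**(M1)** The facets of $C(n)$ are exactly the following. There is one for each lattice neighbour $n'$; it is also a facet of $C(n')$ and has outer normal $x(n')-x(n)$. There is one in wall $k$ for each $k$ such that $n_k=1$, or $k>1$ and $n_{k-1}=M_{k-1}$.

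**(M2)** The cells of layers $\le r$, with their mirror images, form a convex polytope $K_r$. Its facets are the sets $\Pi(\theta,r)=C(\theta,r)\cap C(\theta,r+1)$ and their mirror images. If $\theta,\theta'$ are neighbours, then $\Pi(\theta,r)\cap\Pi(\theta',r)$ has dimension $N-2$.

Condition (M1) expresses the orthogonality and the boundary conditions of [1].

For adjacent cells $v,w$ of the full tiling, define the conductance and the Laplacian by
$$c(v,w)=\frac{\operatorname{area}(C(v)\cap C(w))}{|x(v)-x(w)|},\qquad 
\Delta h(v)=\frac1{\operatorname{vol}C(v)}\sum_w c(v,w)\big(h(w)-h(v)\big).$$
The area vectors of a polytope sum to zero, so every $x_k$ is harmonic.

We call a shell mesh *regular* if:

- **(R1)** $x_k(n)\ne x_k(n')$ for all neighbours $n,n'$ and all $k$;
- **(R2)** $x_k(\theta,r)\to\infty$ as $r\to\infty$;
- **(R3)** within a layer, the ratio of any two coordinates $x_k(n),x_l(n')$ is bounded independently of the layer, and so is the ratio of any two conductances joining cells of that layer, mirror images included.

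Condition (R1) is the nondegeneracy assumption of [2]. The other two concern only the behaviour at infinity.

### Confocal meshes

Let $a_1>\dots>a_N$, and put
$$P(t)=\prod_k(t+a_k),\qquad X_k(u)=\frac{\prod_i(u_i+a_k)}{\prod_{l\ne k}(a_k-a_l)}.$$
Let $G_i=[-a_i,-a_{i+1}]$ for $i<N$, and $G_N=[-a_N,\infty)$. In each $G_i$ choose intervals $I_i(j)=[\alpha_i(j),\beta_i(j)]$ of positive length with
$$\alpha_i(1)=-a_i,\qquad \delta_i(j):=\alpha_i(j+1)-\beta_i(j)>0,\qquad \beta_i(M_i)=-a_{i+1}\quad(i<N).$$
To make the mesh unbounded, assume
$$\prod_j\frac{\alpha_N(j+1)+a_1}{\beta_N(j)+a_1}=\infty,\qquad \prod_j\frac{\beta_N(j)+a_1}{\alpha_N(j)+a_1}=\infty. \tag{1}$$
Choose positive vectors $f_i(1)\in\mathbb R^N$ and set
$$f_i(j+1)=f_i(j)\frac{\alpha_i(j+1)+a}{\beta_i(j)+a},\qquad x(n)=\prod_i f_i(n_i),\qquad C(n)=\Big\{\frac{X(u)}{x(n)}:u_i\in I_i(n_i)\Big\}. \tag{2}$$
We call these data a *confocal mesh*.

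A corner $y$ of $C(n)$ satisfies $x_k(n)y_k=X_k(u)$, where each $u_i$ is an endpoint of $I_i(n_i)$. This is the relation between dual nets in a discrete confocal coordinate system [2, Theorem 5.2].

The mesh is *uniform* if all interval lengths and all $\delta_i(j)$ equal $\frac12$. The system of [1] is uniform: its half-integer points are the $x(n)$, and its integer points are the corners.

**Theorem 1.** *Every confocal mesh is a regular shell mesh.*

### Separation

Functions on the full tiling split into parity classes $o\in\{0,1\}^N$, where $o_k=1$ means odd under reflection in wall $k$. Within a class we regard them as functions on $\mathcal I$.

For a polynomial $\Lambda$, the *discrete Lamé equation* in direction $i$ is
$$J_i^+E(j)-J_i^-E(j)=E(j)\int_{I_i(j)}\Lambda(t)\,dt, \tag{3}$$
where
$$J_i^+E(j)=P(\beta_i(j))\frac{E(j+1)-E(j)}{\delta_i(j)},\qquad J_i^-E(j)=P(\alpha_i(j))\frac{E(j)-E(j-1)}{\delta_i(j-1)}.$$
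At the ends these expressions are replaced by
$$J_i^-E(1)=o_iP'(-a_i)E(1),\qquad J_i^+E(M_i)=o_{i+1}P'(-a_{i+1})E(M_i)\quad(i<N).$$
Equation (3) discretizes $4\sqrt P(\sqrt P E')'=\Lambda E$. A *Lamé product* is a function $\prod_iE_i(n_i)$ whose factors solve (3) with the same $\Lambda$.

**Theorem 2 (separation).** *On every confocal mesh the following hold.*

1. *There are $N$ commuting nearest-neighbour operators $H_0,\dots,H_{N-1}$, given by (8), with $H_{N-1}=\Delta$. They are symmetric with respect to the cell volumes.*
2. *For every real $\lambda$, the solutions of $\Delta h=\lambda h$ have a basis of Lamé products, with $\Lambda=\lambda t^{N-1}+\text{lower terms}$.*
3. *Fix $M_N\ge1$. In each parity class, the Dirichlet and Neumann Laplacians on $K_{M_N}$ have orthogonal eigenbases of Lamé products. Each basis has exactly one element for each $m$ with $0\le m_i<M_i$, and its factor $E_i$ changes sign $m_i$ times.*

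Here Dirichlet means $h=0$ on layer $M_N+1$. Neumann means deleting the edges to that layer.

**Theorem 3 (characterization).** *For a regular shell mesh, the following are equivalent.*

- (a) *The mesh is confocal.*
- (b) *For every real $\lambda$ and every parity class, the solutions of $\Delta h=\lambda h$ are spanned by solutions of the form $\prod_iE_i(n_i)$.*
- (c) *The harmonic functions are spanned by harmonic functions of the form $\psi(\varepsilon,\theta)E(r)$.*

Thus separation of one variable, for one value of $\lambda$, forces the whole confocal structure. No factorization of the vertices and no Stäckel form of the coefficients is assumed. Unlike Eisenhart's theorem, Theorem 3 is global and fixes the combinatorics, so it does not classify degenerate coordinate systems.

### Gravitation and Lamé polynomials

The *potential* of a mass distribution $\mu$ in $K_M$ is the solution of $-\operatorname{vol}C(v)\,\Delta U(v)=\mu(v)$ on $K_M$ that vanishes on layer $M+1$.

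The *homeoid* on $K_r$ gives each cell of layer $r$ a mass proportional to the volume of the pyramid with apex $0$ over its outer facet. This is the mass distribution of an infinitely thin shell between homothetic copies of $K_r$.

**Theorem 4 (Newton and Ivory).** *On every confocal mesh, the homeoid of unit mass on $K_r$, $r\le M$, has potential*
$$U(\theta,s)=\sum_{j=\max(r,s)}^{M}\frac{\delta_N(j)}{N\operatorname{vol}K_j}.$$
*Thus the potential is constant inside. Outside, it is constant on each confocal layer and independent of $r$.*

When the series converges one can let $M\to\infty$.

On the uniform mesh, let $t_i=n_i-a_i-\frac34$ be the midpoint of $I_i(n_i)$.

**Theorem 5 (Lamé polynomials and MacLaurin).** *On the uniform mesh the following hold.*

1. *For each $m=(m_1,\dots,m_{N-1})$ with $0\le m_i<M_i$ there is a monic polynomial $Q_m$ of degree $\sum m_i$, with $m_i$ roots in $G_i$, such that $\prod_{i=1}^NQ_m(t_i)$ is harmonic. These products form a basis of all harmonic functions that are even in every coordinate.*
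2. *The volume-weighted mean of a harmonic function over $K_r$ is independent of $r$. Consequently, for $r<s<M$, homogeneous bodies $K_r$ and $K_s$ of equal mass have the same potential at every cell of $K_M$ outside $K_s$.*

## 3. Geometry of confocal meshes

The key observation is that each cell is an affine image of a set of polynomials with roots in prescribed intervals. Define
$$\pi_X(t)=P(t)\Big(1-\sum_k\frac{X_k}{t+a_k}\Big).$$
The map $X\mapsto\pi_X$ identifies $\mathbb R^N$ affinely with the monic polynomials of degree $N$, and
$$\pi_X(-a_k)=-P'(-a_k)X_k,\qquad \pi_{X(u)}(t)=\prod_i(t-u_i).$$
The open orthant corresponds to the polynomials with a root in the interior of each $G_i$.

For $\alpha_1<\beta_1\le\alpha_2<\dots\le\alpha_N<\beta_N$, call the set of polynomials $\prod_i(t-u_i)$ with $u_i\in[\alpha_i,\beta_i]$ a *root box*.

**Lemma 6.** *A root box is a convex $N$-polytope with one facet for each distinct endpoint $t$, lying in the hyperplane $\pi(t)=0$. Conversely, every bounded convex $N$-polytope whose facets lie in hyperplanes of this form is a root box.*

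*Proof.* By the intermediate value theorem, the image of the open box is given by
$$(-1)^{N-i}\pi(\alpha_i)<0<(-1)^{N-i}\pi(\beta_i).$$
Take closures. For each distinct endpoint there is a point of the box at which only its inequality is tight, so each gives a facet.

Conversely, the interior of the given polytope is defined by prescribed signs of $\pi$ at finitely many points. Suppose this sign sequence has fewer than $N$ changes. Then some polynomial $g$ of degree less than $N$ has these signs, and the polytope contains a ray $\pi+sg$, $s\ge0$, which is impossible. So there are exactly $N$ changes. The interior therefore consists of the polynomials with a root in each of the corresponding $N$ open intervals. ∎

Suppose $[\alpha_i,\beta_i]\subset G_i$ for all $i$, and let $t$ be an endpoint interior to $G_i$. Since $P(t)$ has sign $(-1)^{N-i}$, on the root box we have
$$\sum_k\frac{X_k}{t+a_k}\le1\ \text{ if }t=\beta_i,\qquad \sum_k\frac{X_k}{t+a_k}\ge1\ \text{ if }t=\alpha_i. \tag{4}$$

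Now consider a confocal mesh. Let $n'=n+e_i$, $t=\beta_i(n_i)$, $\delta=\delta_i(n_i)$ and $t'=t+\delta$. By (2), the face $u_i=t$ of $C(n)$ equals the face $u_i=t'$ of $C(n')$, and
$$x(n')-x(n)=\delta\,\frac{x(n)}{t+a}=\delta\,\frac{x(n')}{t'+a}. \tag{5}$$
Put
$$\rho(n)=\sum_i\sum_{j<n_i}\delta_i(j),\qquad \ell_n(y)=\langle x(n),y\rangle-\rho(n).$$
By (4) and (5), the function $\ell_{n'}-\ell_n$ vanishes on the common facet, is negative inside $C(n)$, and is positive inside $C(n')$. Together with Lemma 6, this gives the facets required in (M1).

Write $V(u)=\prod_{i<j}(u_j-u_i)$ and $V_a=\prod_{k<l}(a_k-a_l)$. Put
$$\kappa(n)=V_a\prod_kx_k(n),\qquad W_i(n)=\int_{\prod_{j\ne i}I_j(n_j)}V\big((u_j)_{j\ne i}\big)\prod_{j\ne i}du_j.$$

**Lemma 7.** *We have*
$$\operatorname{vol}C(n)=\frac1{\kappa(n)}\int_{\prod_i I_i(n_i)}V(u)\,du.$$
*The face $u_i=t$ of $C(n)$ contributes the conductance*
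$$\frac{|P(t)|\,W_i(n)}{\delta\,\kappa(n)}\qquad\text{or}\qquad\frac{|P'(-a_k)|\,W_i(n)}{2\kappa(n)}. \tag{6}$$
*The first formula applies when $t$ is interior to $G_i$, with $\delta$ the distance from $t$ to the adjacent interval. The second applies when $t=-a_k$. If two faces lie in the same wall, their contributions add.*

*Proof.* Since $\partial X_k/\partial u_i=X_k/(u_i+a_k)$, Cauchy's determinant formula shows that $u\mapsto X(u)/x(n)$ has absolute Jacobian $V(u)/\kappa(n)$. This gives the volume.

The affine function $g(y)=\pi_{x(n)y}(t)$ equals $\prod_j(t-u_j)$ on the cell. The area element of the face $u_i=t$ is therefore
$$\frac{V(u)}{\kappa(n)}\frac{|\nabla_y g|}{|\partial g/\partial u_i|}\prod_{j\ne i}du_j=\frac{|\nabla_y g|}{\kappa(n)}V\big((u_j)_{j\ne i}\big)\prod_{j\ne i}du_j.$$
If $P(t)\ne0$, then (5) gives $|\nabla_y g|=|P(t)|\,|x(n')-x(n)|/\delta$. If $t=-a_k$, then $|\nabla_y g|=|P'(-a_k)|x_k(n)$, and the distance from $x(n)$ to its mirror image is $2x_k(n)$. ∎

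### Proof of Theorem 1

Put
$$\phi(\theta)=\prod_{i<N}f_i(\theta_i),\qquad S(r)=\frac{\beta_N(r)+a}{f_N(r)},\qquad Z_k(u)=\frac{\prod_{i<N}(u_i+a_k)}{\prod_{l\ne k}(a_k-a_l)}.$$
Then $Z_k\ge0$, and $\sum_kZ_k=1$ by Lagrange interpolation. By (1), $\beta_N(r)$ and all components of $S(r)$ and $f_N(r)$ tend to infinity. On a cell of layer $r+1$ we have $y\ge S(r)Z/\phi(\theta)$ componentwise. Hence the family of cells is locally finite.

*Tiling.* The facets not in walls are paired, with the two cells on opposite sides. So the number of cells covering a generic point stays constant along paths in the open orthant that avoid faces of codimension two. The origin corresponds to $u_i=-a_i$ for all $i$, and so lies only in $C(1,\dots,1)$. The covering number is therefore one.

*Convexity.* We use the lifting argument familiar from power diagrams [10]. The function equal to $\ell_n$ on $C(n)$ is convex along every generic segment, since its slope increases at each facet. Thus
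$$C(n)=\{y\ge0:\ \ell_n(y)\ge\ell_{n'}(y)\text{ for all }n'\}. \tag{7}$$
In particular $x$ is injective, and hence so is $\phi$.

We have $\Pi(\theta,r)=S(r)\Pi_\theta$, where $\Pi_\theta=\{Z(u)/\phi(\theta):u_i\in I_i(\theta_i)\}$. Let $\chi\in\Pi_\theta$. Apply (7) at $S(r)\chi$ with $n=(\theta,r)$ and $n'=(\theta',r)$. Divide by $\beta_N(r)$ and let $r\to\infty$. This gives
$$\langle\phi(\theta'),\chi\rangle\le\langle\phi(\theta),\chi\rangle=1.$$
So the $\Pi_\theta$ and their mirror images lie in distinct facets of
$$K=\Big\{\chi:\ \sum_k\phi_k(\theta')|\chi_k|\le1\text{ for all }\theta'\Big\}.$$
The compact set $K_r$ is a neighbourhood of $0$, and its boundary lies in $S(r)\partial K$. Hence $K_r=S(r)K$. Neighbouring outer facets share the image of an $(N-2)$-face of a box. This proves (M2).

*Regularity.* Condition (R1) follows from (5), and (R2) was shown above. The function $(t+a_k)/(t+a_1)$ is nondecreasing and at most $1$ on $G_N$. So (2) shows that the ratio of the $k$-th to the first component of $f_N(r)$ is nondecreasing and bounded.

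Finally, let $F_i(j)$ be the product of the components of $f_i(j)$. By (6), all conductances within a layer $r\ge2$ are uniformly comparable to $F_N(r)^{-1}\int_{I_N(r)}(t+a_1)^{N-2}dt$. This proves (R3). ∎

## 4. Proof of Theorem 2

Fix a parity class and define
$$D_i=F_i^{-1}(J_i^+-J_i^-),\qquad [\Lambda]_i(j)=F_i(j)^{-1}\int_{I_i(j)}\Lambda(t)\,dt.$$
Equation (3) reads $D_iE=[\Lambda]_iE$. By (2),
$$\frac{P(\beta_i(j))}{F_i(j)}=\frac{P(\alpha_i(j+1))}{F_i(j+1)}.$$
So $D_i$ is a symmetric tridiagonal operator in the variable $n_i$. Its off-diagonal entries have sign $(-1)^{N-i}$.

Let $\Omega(n)$ be the matrix with entries $\Omega_{im}=[t^m]_i(n_i)$, for $1\le i\le N$ and $0\le m<N$. Its $i$-th row depends only on $n_i$. Integrating the Vandermonde determinant row by row gives
$$\det\Omega=V_a\operatorname{vol}C(n)>0.$$
In the same way, the cofactor of $\Omega_{i,N-1}$ is $(-1)^{N-i}W_i/\prod_{j\ne i}F_j$. Define
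$$H_m=\sum_i(\Omega^{-1})_{mi}D_i. \tag{8}$$
Lemma 7 now says precisely that $\Delta=H_{N-1}$.

Each $H_m$ is symmetric for the weight $\det\Omega$, because the cofactors of row $i$ do not depend on $n_i$. It is a nearest-neighbour operator on the full tiling, because $o_kh$ is half the difference between $h$ and its reflection in wall $k$.

Commutativity follows by the standard argument of multiparameter spectral theory [9]. We have $D_i=\sum_m\Omega_{im}H_m$. For $i\ne j$, the operator $D_i$ commutes with $D_j$ and with row $j$ of $\Omega$. Hence
$$0=[D_i,D_j]=\sum_{m,l}\Omega_{im}\Omega_{jl}[H_m,H_l].$$
For $i=j$ the sum vanishes by antisymmetry. Since $\Omega(n)$ is invertible, all $[H_m,H_l]$ vanish. This proves part 1.

The next lemma is a finite version of Klein's oscillation theorem. Let $\Omega^{(d)}$ be the upper left $d\times d$ block of $\Omega$. Its determinant is again positive.

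**Lemma 8.** *Let $d\in\{N-1,N\}$. For $i\le d$, let $A_i$ be the matrix of $D_i$ on $\{1,\dots,M_i\}$ plus a real diagonal matrix. Consider*
$$A_iE_i=[\Lambda]_iE_i\quad(i\le d),\qquad \deg\Lambda<d.$$
*For each $m$ with $0\le m_i<M_i$ there is exactly one solution, up to scaling the $E_i$, in which each $E_i$ is nonzero and changes sign $m_i$ times. The products $\prod_{i\le d}E_i$ form an orthogonal basis for the weight $\det\Omega^{(d)}$.*

*Proof.* Apply (8) to the $A_i$ and $\Omega^{(d)}$. This gives $d$ commuting symmetric operators. The joint eigenvalue equations $H_l\psi=\lambda_l\psi$ are equivalent to $A_i\psi=[\Lambda]_i\psi$, where $\Lambda=\sum_l\lambda_lt^l$.

A joint eigenspace is thus the tensor product of the kernels of the matrices $A_i-[\Lambda]_i$. By the three-term recurrence, each kernel is one-dimensional. We obtain an orthogonal basis of products, belonging to $\prod_{i\le d}M_i$ distinct polynomials $\Lambda$.

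For a symmetric tridiagonal matrix with positive off-diagonal entries, the eigenvector of the $(m+1)$-th largest eigenvalue changes sign exactly $m$ times, zeros being deleted [12].

Suppose that $\Lambda\ne\Lambda'$ gave the same numbers of sign changes. Since $\deg(\Lambda-\Lambda')<d$, this difference has no zero in the interior of some $G_i$ with $i\le d$. Then the matrices $(-1)^{N-i}(A_i-[\Lambda]_i)$ and $(-1)^{N-i}(A_i-[\Lambda']_i)$ differ by a definite matrix. Their $(m_i+1)$-th eigenvalues cannot both vanish. So the map $\Lambda\mapsto m$ is injective, and it is bijective by counting. ∎

Part 3 is the case $d=N$.

For part 2, take $d=N-1$ and $A_i=D_i-\lambda[t^{N-1}]_i$. For each resulting $\Lambda$, solve the radial equation (3) with the polynomial $\Lambda+\lambda t^{N-1}$ and $E_N(1)=1$. By (8), the Lamé products so obtained solve $\Delta h=\lambda h$. Their restrictions to the first layer form a basis.

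Every cell has exactly one neighbour in the next layer, so a solution is determined by its first layer. Hence these products form a basis of all solutions. ∎

## 5. Proof of Theorem 3

Theorem 2 gives (a)⇒(b), and (b)⇒(c) is immediate. Assume (c). Projection onto a parity class preserves the form $\psi E$, so (c) holds within each class.

### Step 1. The radial conductances factorize

In a parity class write $h_r=h(\cdot,r)\in\mathbb R^\Theta$. Harmonicity reads
$$B_r(h_{r+1}-h_r)-B_{r-1}(h_r-h_{r-1})=L_rh_r,\qquad B_0=0. \tag{9}$$
Here $B_r$ is the diagonal matrix of conductances between layers $r$ and $r+1$. The matrix $L_r$ is the nonnegative weighted graph Laplacian of layer $r$, plus twice the diagonal matrix of conductances across the odd walls.

Solutions correspond bijectively to their values $h_1$. So there is a basis of solutions $\psi_mE_m(r)$ with $E_m(1)=1$, and the $\psi_m$ form a basis of $\mathbb R^\Theta$.

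Consider the even class. Solving the Dirichlet problem on $K_r$ gives $h_r=T_rh_{r+1}$, with $T_r=\mathcal G_rB_r$. Here $\mathcal G_r$ is the last diagonal block of the Dirichlet Green matrix, so it is symmetric with positive entries.

Constants are harmonic, so $T_r$ is a positive stochastic matrix. Symmetry of $\mathcal G_r$ shows that the diagonal of $B_r$ is a stationary row vector of $T_r$.

The identity $E_m(r)\psi_m=E_m(r+1)T_r\psi_m$ shows inductively that $E_m(r)\ne0$ and that every $\psi_m$ is an eigenvector of every $T_r$. Thus the $T_r$ commute. Commuting positive stochastic matrices have the same stationary distribution. Therefore
$$B_r=p_r\,q$$
for positive scalars $p_r$ and a fixed positive diagonal matrix $q$.

### Step 2. The coordinate functions factorize

Now take the class that is odd only in coordinate $k$, with its basis $\psi_mE_m$. By (9) and induction on $r$, there are numbers $w_m(r)\ge0$ such that
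$$L_r\psi_m=w_m(r)q\psi_m,\qquad j_m(r):=p_r\big(E_m(r+1)-E_m(r)\big)=\sum_{s\le r}w_m(s)E_m(s). \tag{10}$$
In particular, $E_m$ is positive and nondecreasing.

By the Perron–Frobenius theorem, the lowest eigenvalue of $q^{-1}L_1$ is simple and has a positive eigenvector. We may take this vector to be $\psi_0$. The other $\psi_m$ are $q$-orthogonal to it.

Write $c_r$ for the conductances in layer $r$. For $m\ne0$, summation by parts gives
$$\big(w_m(r)-w_0(r)\big)\psi_m^{\mathsf T}q\psi_m=\sum_{\theta\sim\theta'}c_r(\theta,\theta')\psi_0(\theta)\psi_0(\theta')\Big(\frac{\psi_m(\theta)}{\psi_0(\theta)}-\frac{\psi_m(\theta')}{\psi_0(\theta')}\Big)^2.$$
The right side is at least a fixed positive multiple of the smallest conductance in the layer. Also, $w_0(r)$ is at most a fixed multiple of the largest. By (R3), there is $\eta>0$ with
$$w_m(r)\ge(1+\eta)w_0(r)\qquad(m\ne0,\ r\ge1). \tag{11}$$

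Expand $x_k=\sum_m\xi_m\psi_mE_m$. Pairing with $q\psi_0$ and using (R2) shows that $\xi_0>0$ and $E_0(r)\to\infty$.

The outer area vector of $\Pi(\theta,r)$ is
$$\nu(\theta,r)=p_rq(\theta)\big(x(\theta,r+1)-x(\theta,r)\big). \tag{12}$$
Hence $j_0(r)$ is a fixed positive multiple of $\sum_\theta\psi_0(\theta)\nu_k(\theta,r)$. Convexity and symmetry of $K_r$ give $\nu_k\ge0$. Moreover, $2^{N-1}\sum_\theta\nu_k(\theta,r)$ is the area of the projection of $K_r$ onto wall $k$. The $K_r$ exhaust $\mathbb R^N$, so $j_0(r)\to\infty$.

For $m\ne0$, the ratio $E_m/E_0$ is nondecreasing, because
$$p_r\big(E_m(r+1)E_0(r)-E_0(r+1)E_m(r)\big)=\sum_{s\le r}\big(w_m(s)-w_0(s)\big)E_m(s)E_0(s).$$
Suppose it has a finite limit $g$, so that $g\ge1$. Since $j_0\to\infty$, equations (10) and (11) give $\liminf j_m/j_0\ge(1+\eta)g$. Since $E_0\to\infty$, a second summation gives $\liminf E_m/E_0\ge(1+\eta)g$, a contradiction. Thus $E_m/E_0\to\infty$.

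On the other hand, positivity of $x_k$ gives
$$|\xi_m|E_m(r)=O\big(\psi_0^{\mathsf T}q\,x_k(\cdot,r)\big)=O(E_0(r)).$$
So $\xi_m=0$ for $m\ne0$. Doing this for every $k$, we obtain
$$x(\theta,r)=R(r)\phi(\theta)$$
with positive vectors $R(r)$ and $\phi(\theta)$. By (R1) and (R2), each component of $R$ increases strictly to infinity.

### Step 3. The polytopes $K_r$ are affine images of one another

By (12), the area vectors of $K_r$ arise from those of $K_1$ through one positive diagonal matrix. A positive diagonal map $S$ multiplies area vectors by $(\det S)S^{-1}$. Since $N\ge2$, every positive diagonal matrix has this form.

Minkowski's uniqueness theorem states that a convex $N$-polytope is determined up to translation by its facet area vectors [11]. Our polytopes are symmetric about $0$, so $K_r=S(r)K_1$ for some positive vector $S(r)$. By (12), the vectors $S(r)(R(r+1)-R(r))$ are all parallel.

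After multiplying all $S(r)$ by one fixed positive vector, we can therefore write
$$\Pi(\theta,r)=S(r)\Pi_\theta,\qquad S(r)\big(R(r+1)-R(r)\big)=\gamma_r\mathbf 1,\qquad\gamma_r>0. \tag{13}$$
The set $\Pi_\theta$ lies in a hyperplane $\langle\phi(\theta),\chi\rangle=d(\theta)>0$. Each component of $S(r)$ is nondecreasing and tends to infinity.

### Step 4. The confocal parameters appear

Let $\theta,\theta'$ be neighbours. Put $v=\phi(\theta')-\phi(\theta)$ and $\Xi=\Pi_\theta\cap\Pi_{\theta'}$. By (M2), $\Xi$ has dimension $N-2$. Its affine hull misses $0$, so its linear span is a hyperplane.

For $r\ge2$, both $S(r)\Xi$ and $S(r-1)\Xi$ lie in the common facet of $C(\theta,r)$ and $C(\theta',r)$. This facet has normal $R(r)v$. Thus
$$\big\langle R(r)\big(S(r)-S(r-1)\big)v,\chi\big\rangle=0\qquad(\chi\in\Xi). \tag{14}$$
By (R1), no component of $v$ vanishes. Hence
$$R(r)\big(S(r)-S(r-1)\big)=\gamma_r'b$$
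for scalars $\gamma'_r>0$ and a fixed vector $b$. This vector is positive, because all components of $S$ tend to infinity.

We claim that $b$ is parallel to $\mathbf 1$. Let $\Phi$ run through the sequence
$$R(1)S(1),\ R(2)S(1),\ R(2)S(2),\ R(3)S(2),\dots$$
Its increments are alternately $\gamma_r\mathbf 1$ ($R$-steps) and $\gamma_r'b$ ($S$-steps). Both $\sum\gamma_r$ and $\sum\gamma_r'$ diverge, because $R$ and $S$ tend to infinity.

Suppose $b_k>b_l$, and put $g=\Phi_k/\Phi_l$. Both $\Phi_k-\Phi_l$ and $b_k\Phi_l-b_l\Phi_k$ tend to infinity. So eventually $1<g<b_k/b_l$, and then $g$ decreases at $R$-steps and increases at $S$-steps.

By (R3), $R_k/R_l$ is bounded away from zero, so the total decrease of $\log g$ is finite. Since $g$ is bounded, $\log g$ has finite total variation. Let $g_\infty=\lim g$.

A step that multiplies $\Phi_l$ by $1+\tau$ multiplies $g$ by
$$\frac{1+\sigma\tau/g}{1+\tau},$$
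where $\sigma=1$ for $R$-steps and $\sigma=b_k/b_l$ for $S$-steps. For at least one kind of step, $\sigma\ne g_\infty$. For that kind, the absolute logarithm of this factor is eventually at least a positive constant times $\min(\tau,1)$. Hence $\sum\tau<\infty$ over those steps. Then $R_l$ or $S_l$ is bounded, a contradiction. The claim follows.

Now (14) gives $\langle v,\chi\rangle=0$ on $\Xi$, so $d(\theta)=d(\theta')$. Rescaling $\phi$ and $R$ by reciprocal scalars, we may assume $d\equiv1$. All increments of $\Phi$ are parallel to $\mathbf 1$, so there are a vector $a$ and scalars $\beta(r)$ with
$$R(r)S(r)=\beta(r)+a.$$

On $\Xi$, the function $\langle R(r)v,S(r)\chi\rangle=\langle av,\chi\rangle$ is a constant $\delta$. Both $av-\delta\phi(\theta)$ and $v$ annihilate the hyperplane spanned by $\Xi$. Hence, for some real $t$,
$$(t+a)v=\delta\phi(\theta). \tag{15}$$

### Step 5. The $a_k$ are distinct

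Suppose first that all $a_k$ are equal. Then all $R(r)$ are parallel, and every constant $\delta$ above is zero.

Take $\theta=(1,\dots,1)$. The facets of $C(\theta,2)$ other than its two radial facets bound a cone $\Gamma$ with apex $0$. The cell is the bounded part of $\Gamma$ between two parallel hyperplanes on one side of $0$. So the cell generates $\Gamma$, and $\Gamma$ lies in the orthant.

The inequalities defining $\Gamma$ are also facet inequalities of $C(\theta,1)$. They make its additional inequality $y_N\ge0$ redundant, contradicting (M1).

So the $a_k$ are not all equal. Since $v$ has no zero component, (15) gives $\delta\ne0$, and hence $t+a_k\ne0$ for all $k$.

Use (15) for edges within a layer and (13) for radial edges. For every lattice edge $(n,n')$ we obtain numbers $t$ and $t'=t+\delta\ne t$ such that (5) holds and the common facet lies in
$$\sum_k\frac{x_k(n)y_k}{t+a_k}=1. \tag{16}$$
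Since $x$ is positive, $t+a_k$ and $t'+a_k$ have the same sign for every $k$.

Now suppose $a_k=a_l$ with $k\ne l$. By (5), $x_k/x_l$ is a positive constant $g$. The vector $ge_l-e_k$ is then parallel to every facet not in a wall. By (M1), some cell has no facet in wall $k$. That cell contains a ray in this direction, which is impossible. So the $a_k$ are distinct.

### Step 6. The remaining variables separate

Define $G_1,\dots,G_N$ using the roots of $P$ in increasing order. By (16) and Lemma 6, each $x(n)C(n)$ is a root box. It lies in the orthant, so its intervals satisfy $I_j(n)\subset G_j$. Endpoints interior to the $G_j$ correspond bijectively to the lattice edges at $n$. The other endpoints correspond to walls.

For an edge $(n,n')$, the numbers $t,t'$ lie in the same $G_j$. Call $j$ the *colour* of the edge. By (5),
$$\frac{X(u)|_{u_j=t}}{x(n)}=\frac{X(u)|_{u_j=t'}}{x(n')}.$$
Comparing the two descriptions of the common facet gives $I_i(n')=I_i(n)$ for $i\ne j$.

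If $t$ is the right endpoint of $I_j(n)$, then (4) and the direction of the outer normal give $\delta>0$. They also show that $t'$ is the left endpoint of $I_j(n')$. The case of a left endpoint is symmetric. Thus an edge of colour $j$ moves $I_j$ to a disjoint interval on its right or left, and fixes the other intervals. At each vertex there is at most one right move and one left move of each colour.

Traverse an elementary lattice square. Two consecutive edges of the same colour would move that interval in the same direction. Neither remaining edge could move it back, since each is adjacent to one of these two. So consecutive edges have different colours. All intervals return to their initial values, so opposite edges have equal colours.

It follows that the colour of $(n,n+e_i)$ depends only on $i$ and $n_i$, and that different directions use disjoint sets of colours. There are $N$ directions and $N$ colours, so each direction has exactly one colour. The corresponding interval depends only on $n_i$ and moves monotonically with $n_i$. At an extreme value of $n_i$, it reaches an end of its $G_j$.

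It remains to identify the order. The wall belonging to the smallest root of $P$ is met in facets by the cells of a single face of $\mathcal I$. By (M1), this is wall $1$. So $-a_1$ is the smallest root, and direction $1$ has colour $1$ and moves to the right.

The wall belonging to the second root is then met along the face $n_1=M_1$, so it is wall $2$. Its other face is $n_2=1$, so direction $2$ has colour $2$ and moves to the right. Continuing in this way, $a_1>\dots>a_N$, and each direction $i$ has colour $i$ and moves to the right.

Equation (5) now gives (2). Condition (1) follows from $R_1(r)\to\infty$ and $S_1(r)\to\infty$. The mesh is confocal. ∎

## 6. Proofs of Theorems 4 and 5

By Lemma 7, the conductance between $(\theta,r)$ and $(\theta,r+1)$ is $p_rq(\theta)$, where $q$ is proportional to $\det\Omega^{(N-1)}$. Normalize $q$ to have sum $1$ over a full layer, including mirror images.

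The facet $\Pi(\theta,r)$ lies at distance $\delta_N(r)/|x(\theta,r+1)-x(\theta,r)|$ from the origin. So its pyramid has volume $\delta_N(r)p_rq(\theta)/N$. Summing over the layer gives
$$N\operatorname{vol}K_r=\delta_N(r)p_r. \tag{17}$$

### Proof of Theorem 4

The homeoid of unit mass puts mass $q(\theta)$ on the cell $(\theta,r)$. For a function $U$ of the layer $s$ alone,
$$-\operatorname{vol}C\cdot\Delta U=q(\theta)\Big(p_s\big(U(s)-U(s+1)\big)-p_{s-1}\big(U(s-1)-U(s)\big)\Big),$$
where $p_0=0$. Therefore the potential is $U(s)=\sum_{j=\max(r,s)}^M1/p_j$. Now apply (17). ∎

### Proof of Theorem 5, part 1

On the uniform mesh, in the even class, all $N$ equations (3) are restrictions of one equation:
$$P(t+\tfrac14)\big(Q(t+1)-Q(t)\big)-P(t-\tfrac14)\big(Q(t)-Q(t-1)\big)=\tfrac12Q(t)\int_{t-1/4}^{t+1/4}\Lambda. \tag{18}$$
The end conditions hold automatically, because the relevant value of $P$ is zero. Equation (18) has the form of Baxter's equation for an inhomogeneous XXX spin chain [16].

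We solve it by the variational method of Stieltjes [13] and Yang–Yang [14]. See [15] for electrostatic models of such difference equations.

Let $|m|=\sum_i m_i$, and put $Q_0=1$. For $m\ne0$, let $\mathcal D$ be the open convex polytope of tuples $z_1<\dots<z_{|m|}$ such that:

- consecutive distances exceed $1$;
- exactly $m_i$ points lie in $(-a_i+\frac14,\,-a_{i+1}-\frac14)$.

This polytope is nonempty. Indeed, $G_i$ has length $M_i-\frac12\ge m_i+\frac12$. So $m_i$ points centred in $G_i$, with spacing slightly greater than $1$, stay more than $\frac12$ from its ends.

For $t\ge s$ put $g_s(t)=\int_{-s}^s\log(t+\tau)\,d\tau$, and define
$$\mathcal E(z)=\sum_{j,k}g_{1/4}(|z_j+a_k|)+\sum_{j<l}g_1(z_l-z_j).$$
This function is continuous and strictly concave on $\overline{\mathcal D}$. Since $g_s'(t)=\log\frac{t+s}{t-s}\to+\infty$ as $t\downarrow s$, its maximum is attained in $\mathcal D$.

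At the maximum put $Q_m(t)=\prod_j(t-z_j)$. Exponentiating the critical point equations gives
$$P(z_j+\tfrac14)Q_m(z_j+1)+P(z_j-\tfrac14)Q_m(z_j-1)=0.$$
Thus $Q_m$ divides the left side of (18), which has degree at most $|m|+N-2$. Integration over $[t-\frac14,t+\frac14]$ is a degree-preserving bijection of polynomials. So (18) holds with $\deg\Lambda\le N-2$, and $\prod_iQ_m(t_i)$ is harmonic by (8).

The $m_i$ roots in $G_i$ lie strictly between the first and last values of $t_i$. Any two consecutive roots are separated by a value of $t_i$. Hence $Q_m(t_i)$ changes sign exactly $m_i$ times.

By Lemma 8, the functions
$$Y_m(\theta)=\prod_{i<N}Q_m(t_i)$$
form a $q$-orthogonal basis of $\mathbb R^\Theta$. Since $Q_m(t_N)\ne0$, the products form a basis of the even harmonic functions. ∎

These polynomials converge to the classical ones. Fix $m$, and let $\epsilon\to0$ with $\epsilon a_k\to\hat a_k$ distinct. In the variables $\zeta=\epsilon z$, and up to an additive constant, $\mathcal E$ converges locally uniformly to Stieltjes' function
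$$\tfrac12\sum_{j,k}\log|\zeta_j+\hat a_k|+2\sum_{j<l}\log|\zeta_j-\zeta_l|.$$
By strict concavity the maximizers converge. Their limit is the set of roots of the corresponding Lamé polynomial of the first species [13].

### Proof of Theorem 5, part 2

Extend $\rho$ evenly to the full tiling. On the facet between cells $v$ and $w$ we have $\rho(w)-\rho(v)=\langle x(w)-x(v),y\rangle$. The divergence theorem for the vector field $y$ therefore gives $\Delta\rho=N$. On the uniform mesh, $\rho=\frac12\sum_it_i$ up to a constant.

Functions that are odd in some coordinate have mean zero, and the claim is clear for constants. So it suffices to treat $h=Y_m(\theta)Q_m(t_N)$ with $m\ne0$.

Put $\sigma(\theta)=\sum_{i<N}t_i$, and let $t$ be the value of $t_N$ on layer $r$. Green's identity and $\sum qY_m=0$ give
$$N\sum_{v\in K_r}h(v)\operatorname{vol}C(v)=\frac{p_r}2\big(Q_m(t)-Q_m(t+1)\big)\sum qY_m\sigma, \tag{19}$$
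where the last sum is over a full layer.

The $N$ functions $Y_m$ with $|m|\le1$ are linearly independent. They lie in the span of the $N$ elementary symmetric functions of $t_1,\dots,t_{N-1}$, including the constant. Hence their span contains $\sigma$.

By orthogonality, (19) vanishes for $|m|\ge2$. For $|m|=1$ it is a constant multiple of $p_r$, and hence of $\operatorname{vol}K_r$ by (17). So in all cases the mean is independent of $r$.

Finally, let $w$ be a cell of $K_M$ outside $K_s$. The Dirichlet Green function of $K_M$ with pole $w$ is harmonic on $K_s$. By (9), its restriction to $K_s$ extends to a harmonic function on the whole mesh. Its means over $K_r$ and $K_s$ therefore agree. By symmetry of the Green function, these means are the potentials at $w$ of the two homogeneous bodies of unit mass. ∎
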